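\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\refname@}{}
\newcommand{\theref}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \theref}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary \theref}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal O}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\T{\mathcal T}
\def\ab{\mathrm{ab}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\title[Rigidity and degenerations of OT manifolds]{Rigidity and degenerations of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
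We determine the flat families of normal compact complex spaces in which one fibre is bimeromorphic to an Oeljeklaus-Toma manifold. In particular, a normal limit of an Oeljeklaus-Toma manifold of simple type is the manifold itself. Normality cannot be dropped: every Oeljeklaus-Toma manifold has a normal crossing limit with no component bimeromorphic to it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field with $s\geq1$ real and $2t\geq 2$ non-real embeddings. To a suitable group $U$ of units of $K$, Oeljeklaus and Toma \cite{OT} attached a compact non-K\"ahler manifold $X(K,U)$ of dimension $s+t$. It is called \emph{of simple type} if $K=\Q(U)$. For $s=t=1$ it is an Inoue-Bombieri surface \cite{Ino}.

Angella, Parton and Vuletescu \cite{APV} proved that Oeljeklaus-Toma manifolds of simple type are rigid, by showing that $H^1(X;\Theta_X)=0$. Further cohomological computations are in \cite{OtT,Kas}, and Ornea and Stanciu \cite{OS} treat the analogous question for Endo-Pajitnov manifolds. These results concern small deformations. They do not identify the limit of a family of copies of $X$, even a smooth limit. For surfaces, smooth limits are controlled by Bogomolov's theorem \cite{Tel}; for the passage from local to global rigidity in the K\"ahler case, see \cite{Li}.

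Here we allow the deformation to be large, the fibres to be singular, and the manifold to be of any type. In Section~\ref{sec:OT} we place $X(K,U)$ in an explicit family of \emph{linear models} $X_F$, parametrized by a complex manifold $\T$ which is finite exactly in the case of simple type.

\renewcommand{\theref}{\ref{thm:main}}
\begin{thm*}
Let $\X\to B$ be a proper flat family of connected normal complex spaces over a connected reduced base. Assume that one fibre is bimeromorphic to an Oeljeklaus-Toma manifold $X$. Then there are a smooth family $\Y\to B$ of linear models and a holomorphic map $\Psi\colon\X\to\Y$ over $B$ which is a modification on every fibre. If one fibre of $\X$ is isomorphic to $X$, then $\Psi$ is an isomorphism. If $X$ is of simple type, then $\Y\to B$ is a holomorphic fibre bundle with fibre $X$.
\end{thm*}

\renewcommand{\theref}{\ref{cor:rigid}}
\begin{cor*}
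An Oeljeklaus-Toma manifold is rigid if and only if it is of simple type. In that case, every proper flat family of connected normal spaces over a connected reduced base which has it as a fibre is locally trivial.
\end{cor*}

One would like to have the same conclusion, up to modifications, with no hypothesis on the singularities. This fails for every $X$, already for normal crossings.

\renewcommand{\theref}{\ref{thm:toroidal}}
\begin{thm*}
Every Oeljeklaus-Toma manifold $X$ has a semistable degeneration whose central fibre has no component bimeromorphic to $X$. The dual complex of this fibre is a real torus of dimension $s$.
\end{thm*}

For simple type, the fundamental group detects exactly when this happens.

\renewcommand{\theref}{\ref{thm:dichotomy}}
\begin{thm*}
Let $\X\to\Delta$ be a semistable degeneration of an Oeljeklaus-Toma manifold $X$ of simple type. Then exactly one of the following holds: $\X$ is a modification of $X\times\Delta$ over $\Delta$, or the fundamental group of the central fibre has a finite normal subgroup with quotient $\Z^s$.
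\end{thm*}

We do not classify the degenerations of the second kind.

The plan for Theorem~\ref{thm:main} comes from Catanese's proof that deformations in the large of complex tori are tori \cite{Cat}: one follows closed holomorphic $1$-forms to the limit and integrates them. Our forms are twisted by characters, so a limit could be exact without being zero. This is excluded by a Liouville theorem for abelian coverings of arbitrary compact complex manifolds, Theorem~\ref{thm:liouville}. Its proof uses the exact semipositive form of Ornea and Verbitsky \cite{OV}, together with the isoperimetric inequality given by a bounded primitive, as in \cite{Gro}. Its first part is in the spirit of the flatness theorem of \cite{OVV} for subvarieties of smallest dimension. The degenerations in Theorem~\ref{thm:toroidal} adapt Mumford's construction \cite{Mum}; see \cite{San} for other toric constructions of non-K\"ahler manifolds from number fields.

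\section{Oeljeklaus-Toma manifolds and their linear models}\label{sec:OT}

Let $\sigma_1,\dots,\sigma_s$ be the real embeddings of $K$, and let $\sigma_{s+1},\dots,\sigma_{s+t}$ and their conjugates be the others. A group $U$ of totally positive units is \emph{admissible} if $(\sigma_1,\dots,\sigma_s)$ embeds it as a lattice in the multiplicative group $\R_+^s$. The group $\Gamma:=\O_K\rtimes U$ acts on $\mathbb H^s\times\C^t$, the element $(a,u)$ acting on the $j$-th coordinate by $\zeta\mapsto\sigma_j(u)\zeta+\sigma_j(a)$. The quotient is $X(K,U)$.

Put $V:=K\otimes\R$ and $d:=[K:\Q(U)]$. The letter $\chi$ will always denote the restriction to $U$ of an embedding of $K$. We have
$$\operatorname{Hom}_\R(V,\C)=\bigoplus_\chi E_\chi,\qquad E_\chi:=\{\lambda:\lambda(uv)=\chi(u)\lambda(v)\},\qquad\dim E_\chi=d.$$
The characters $\chi_i:=\sigma_i|_U$, $i\leq s$, are distinct by admissibility. Hence $\chi_1$ has exactly one real extension to $K$, and $d$ is odd. Therefore every real embedding of $\Q(U)$ has a real extension, and $\chi_1,\dots,\chi_s$ are the only real $\chi$.

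Let $\T$ be the set of subspaces $F=\bigoplus F_\chi$, with $F_\chi\subset E_\chi$, together with non-zero real forms $\ell_1,\dots,\ell_s$ taken up to positive factors, such that
\begin{equation}\label{eq:T}
\begin{gathered}
F_\chi\oplus\overline{F_{\bar\chi}}=E_\chi\quad\text{for non-real }\chi,\\
F_{\chi_i}+\overline{F_{\chi_i}}=E_{\chi_i},\qquad F_{\chi_i}\cap\overline{F_{\chi_i}}=\C\ell_i .
\end{gathered}
\end{equation}
It is a finite covering of an open subset of a union of products of Grassmannians. We denote its points simply by $F$. We have $\dim F=s+t$. Write $w_i$ for $\ell_i$ regarded as a coordinate on $F^*$, and complete the $w_i$ to a basis of $F$ by eigenvectors $z_1,\dots,z_t$. Evaluation identifies $V$ with $\{\Im w=0\}\subset F^*$, and $\Gamma$ acts affinely on
$$\Omega_F:=\{y_i:=\Im w_i>0\text{ for all }i\}\subset F^*.$$
The map $y\colon\Omega_F/\O_K\to\R_+^s$ is a principal bundle under the torus $T:=V/\O_K$. So $X_F:=\Omega_F/\Gamma$ is a compact complex manifold, which we call a \emph{linear model}. These manifolds form a smooth holomorphic family over $\T$. We recover $X(K,U)$ for $F=\langle\sigma_1,\dots,\sigma_{s+t}\rangle$ and $\ell_i=\sigma_i$. If $d=1$, then $\T$ is finite: it only records signs and the choice of one embedding in each conjugate pair, see \cite{Kan}.

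\begin{lem}\label{lem:marking}
Any automorphism $\varphi$ of $\Gamma$ preserves $\O_K$ and induces an automorphism of finite order of $U$. For any $F\in\T$, there are $F'\in\T$ and a $\varphi$-equivariant affine isomorphism $\Omega_F\to\Omega_{F'}$, both depending holomorphically on $F$.
\end{lem}

\begin{proof}
The subgroup $\O_K$ is the kernel of $\Gamma\to H_1(\Gamma;\Q)$, so it is preserved. The linear extension $M\in\mathrm{GL}(V)$ of $\varphi|_{\O_K}$ normalizes $U$ and induces on it the same automorphism as $\varphi$. This automorphism permutes the finitely many injective characters $\chi$, so it has finite order. Since $H^1(U;V)=0$, the automorphism $\varphi$ is conjugation by an affine map $v\mapsto Mv+v_0$ of $V$. Take $F'=F\circ M^{-1}$, with the real forms $\ell_i\circ M^{-1}$ suitably renumbered.
\end{proof}

Let $Z$ be a complex space with a $\Gamma$-covering $\tilde Z\to Z$, and put $Z^\ab:=\tilde Z/\O_K$. Let $L_\chi$ be the flat line bundle whose sections are the $\chi$-eigenfunctions of $U$ on $Z^\ab$. For $\lambda\in E_\chi$, a \emph{$\lambda$-function} is a function $f$ on $\tilde Z$ with
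$$f((a,u)\cdot p)=\chi(u)f(p)+\lambda(a).$$
Since $H^\bullet(U;\C_\chi)=0$, we have $H^1(\Gamma;\C_\chi)=E_\chi$. The kernel of the natural map
$$o\colon E_\chi\to H^1(Z;L_\chi)$$
consists of the $\lambda$ for which a holomorphic $\lambda$-function exists.

\begin{prop}\label{prop:coh}
Let $Z\to X_F$ be a modification, with $Z$ normal. Then $\pi_1(Z)=\Gamma$ and $H^0(Z;L_\chi)=0$, and $o$ is surjective with kernel $F_\chi$. The closed holomorphic $L_\chi$-valued $1$-forms on the smooth locus of $Z$ are the differentials of the elements of $F_\chi$.
\end{prop}

\begin{proof}
First let $Z=X_F$. The Diophantine estimates of \cite{APV,OtT} are not available for arbitrary $F$, so we argue differently. Multiplication by a positive integer $N$ on $\Omega_F$ induces a finite self-covering of $X_F$ which pulls $L_\chi$ back to itself. It acts injectively, hence bijectively, on the finite-dimensional space $H^k(X_F;L_\chi)$. So every class has a Dolbeault representative which is invariant, on $X_F^\ab$, under the $N$-torsion of $T$. Averaging over the $N$-torsion therefore acts as the identity on cohomology. Let $N\to\infty$. As $\bar\partial$ has closed range, averaging over $T$ acts as the identity too. Hence the cohomology is computed by forms whose coefficients depend only on $y$.

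A holomorphic function of $y$ is constant, so $H^0=0$. A closed invariant $(0,1)$-form is of the form $\bar\partial g(y)+\sum b_k\,d\bar z_k$ with constant $b_k$. If it is a $\chi$-eigenform, then $\sum b_k\bar z_k\in E_\chi$, and we can make $g$ a $\chi$-eigenfunction by adding a constant, because $H^1(U;\C_\chi)=0$. Thus $H^1$ has as a basis the classes $[d\bar z_k]=\pm o(\bar z_k)$ with $\bar z_k\in E_\chi$. By \eqref{eq:T}, these $\bar z_k$ span a complement of $F_\chi$, and clearly $o(F_\chi)=0$.

In general, let $\hat Z\to Z$ be a resolution. It is surjective on $\pi_1$, and injective on $H^0$ and $H^1$ of $L_\chi$, because $Z$ is normal. The modification of manifolds $\hat Z\to X_F$ induces isomorphisms on these groups, hence so does $Z\to X_F$.

Finally, a closed form as in the statement is defined on $X_F$ outside a set of codimension at least two, so it extends to $X_F$. A suitable primitive on $\Omega_F$ is a holomorphic $\lambda$-function for some $\lambda\in E_\chi$. Then $\lambda\in F_\chi$, and the primitive equals $\lambda$ since $H^0=0$.
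\end{proof}

\section{Pluriharmonic functions on abelian coverings}

In this section there is no number field, and no metric hypothesis. An \emph{eigenfunction} on a Galois covering is a function on which the deck group acts through a character.

\begin{thm}\label{thm:liouville}
Let $\Lambda\subset\R_+^s$ be a discrete subgroup, and let $Z'\to Z$ be a connected Galois covering, with group $\Lambda$, of a compact complex manifold. Let $y\colon Z'\to\R_+^s$ be a $\Lambda$-equivariant pluriharmonic map, and let $r$ be the generic rank of $(\partial y_1,\dots,\partial y_s)$. Then:
\begin{itemize}
\item[(i)] $y(Z')=A\cap\R_+^s$ for an affine subspace $A\subset\R^s$ of dimension $r$;
\item[(ii)] every complex-valued pluriharmonic eigenfunction $h$ on $Z'$ is an affine function of $y$.
\end{itemize}
In particular, every holomorphic eigenfunction on $Z'$ is constant.
\end{thm}

\begin{proof}
The last assertion follows from the others: by (i), affine coordinates on $A$ have generically independent $\bar\partial$-derivatives on $Z'$.

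If the $i$-th coordinate is trivial on $\Lambda$, then $y_i$ is constant. If the $i$-th and $j$-th coordinates agree on $\Lambda$, let $c$ be the maximum of $y_i/y_j$ on $Z$; the maximum principle gives $y_i=cy_j$. Discarding coordinates, we may assume that the $s$ coordinate characters of $\Lambda$ are non-trivial and distinct. We shall then prove (i) with $A=\R^s$. The case $s=0$ is clear, so let $s\geq1$.

The map $y$ is proper, since $Z$ is compact and $\Lambda$ is discrete. Locally $y=\Im w$, where $w=x+\sqrt{-1}\,y$ is holomorphic and unique up to a real translation.

We use induction on $\dim Z$. Let $\Sigma\subsetneq Z$ be an analytic subset, $\Sigma'$ its preimage, and $Y$ an irreducible component of $\Sigma'$. The theorem applies to a resolution of the image of $Y$ in $Z$. So $y(Y)=A_Y\cap\R_+^s$, where $A_Y$ is affine of dimension the generic rank of $w|_Y$, and $h|_Y$ is affine in $y$. Locally, $w$ maps $Y$ into a translate of the complexified direction of $A_Y$, and near a general point the image is open in this translate. The sets $y(Y)$ form a locally finite family, because $y$ is proper.

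Say that $h$ is \emph{basic} if it is locally constant on the fibres of $w$ wherever $w$ has rank $r$. We prove:
\begin{itemize}
\item[\textbf{(L1)}] $r=s$, and every basic $h$ is affine in $y$;
\item[\textbf{(L2)}] $y$ is surjective;
\item[\textbf{(L3)}] every $h$ is basic.
\end{itemize}

\begin{proof}[Proof of Claim (L1)]
Let $h$ be basic, possibly zero, and let $\Sigma$ be the locus where $w$ has rank less than $r$. Near a point of $Z'\setminus\Sigma'$, the map $w$ is a submersion onto a complex submanifold $S\subset\C^s$, and $h$ is a pluriharmonic function on $S$. Let $\mathfrak g$ be the space of vectors $v\in\R^s$ which are everywhere tangent to $S$ and satisfy $\partial_vh=0$. By analytic continuation, $\mathfrak g$ does not depend on the point. It is $\Lambda$-invariant, hence a coordinate subspace $\R^I$.

Write $w=(w_I,w')$. Then $S$ is open in $\C^I\times S'$, with $S'$ of dimension $r':=r-|I|$. Since $h$ is pluriharmonic and independent of $x_I$,
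$$h=\sum_{i\in I}c_iy_i+h'(w'),$$
with constants $c_i$ which are again independent of the point. If $r'=0$, then $y_j$ is constant for $j\notin I$. So there is no such $j$, and the claim holds. We assume $r'>0$ and derive a contradiction.

\smallskip
\emph{Step 1: $w'$ has rank less than $r'$ on each component $Y$ of $\Sigma'$.}
Suppose not. Near a general point of $Y$, the map $w'$ then has constant rank $r'$ both on $Z'$ and on $Y$, with the same image $S'$. Moreover $h-\sum c_iy_i$ factors through $w'$ there, by continuity. Let $P\neq0$ be the projection of the direction of $A_Y$ to the coordinates not in $I$. By induction, both $S'$ and $h'$ are invariant under small real translations in $P$. Looking at nearby points outside $\Sigma'$, we get $P\subset\mathfrak g$, which is absurd.

It follows that $\dim A_Y<r$ for all $Y$. The real rank of $y$ is at least $r$ outside $\Sigma'$. Hence some non-empty fibre of $y$ is disjoint from $\Sigma'$.

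\smallskip
\emph{Step 2: a space of compact leaves.}
Outside $\Sigma'$, the local maps
$$\Phi:=(\log y_I,\,w')$$
have constant real rank $D:=|I|+2r'$. Their fibres define a foliation of $Z'\setminus\Sigma'$, and of $Z\setminus\Sigma$. The map $y$ is constant on the leaves. We claim that every point has a flow box which each leaf meets in at most one plaque.

Let $p$ and $p'$ be nearby points on the same leaf. For a local branch of $w$, the vector $v:=w'(p')-w'(p)$ is real. Along a path in the leaf from $p$ to $p'$, the germ of the graph of $h'$ over $S'$ does not change. So translation by $v$ carries the germ of this graph at $w'(p)$ to its germ at $w'(p')$. By the identity theorem, it preserves the graph on a neighbourhood of fixed size. If this happened with $v\neq0$ for pairs converging to a given point, a limit of $v/|v|$ would be a vector of $\mathfrak g$ not lying in $\R^I$. Hence $v=0$ in a small box, and the claim holds on $Z'$. It also holds on $Z$, because $\Lambda$ acts freely and properly on the values of $y$.

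Thus the leaves are closed in $Z\setminus\Sigma$ and have trivial holonomy. By Reeb stability, the compact leaves fill an open set and form a Hausdorff manifold $Q$ of dimension $D$. By Step 1, $Q$ is not empty. It carries the Riemannian metric
$$\sum_{i\in I}(d\log y_i)^2+\sum_{j\notin I}\frac{|dw_j|^2}{y_j^2}$$
and the bounded forms
$$\theta:=\sum_{j\notin I}\frac{dx_j}{y_j},\qquad \nu:=\Big(\bigwedge_{i\in I}d\log y_i\Big)\wedge\theta\wedge(d\theta)^{r'-1}.$$
Since $d\theta$ is the K\"ahler form of $S'$, the volume form of $Q$ is a constant multiple of $d\nu$. The Gauss-Green theorem \cite[4.5.6, 4.5.11]{Fed} gives
\begin{equation}\label{eq:isop}
\operatorname{vol}(O)\leq C\,\mathcal H^{D-1}(\partial O)
\end{equation}
for every relatively compact open $O\subset Q$, where $\mathcal H^{D-1}$ is the Hausdorff measure.

\smallskip
\emph{Step 3: $Q$ has an exhaustion with small boundaries.}
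Choose a real analytic Hermitian metric on $Z$. Let $\psi\geq0$ be the sum of the squared norms of the $r$-fold products of the forms $\partial\log y_i$. It is real analytic, with zero set $\Sigma$. For $\delta>0$, let $O_\delta\subset Q$ be the open set of compact leaves on which $\psi>\delta$. These sets increase to $Q$ as $\delta\to0$. They are relatively compact: the leaves contained in $\{\psi\geq\delta\}$ are compact, and their union is closed in $Z$.

On a leaf in $\partial O_\delta$, the minimum of $\psi$ is $\delta$. So this leaf meets
$$C_\delta:=\{p:\ \psi(p)=\delta,\ d\psi_p\text{ vanishes along the leaf}\}.$$
For small $\delta$, the set $\{\psi=\delta\}$ is a smooth hypersurface, possibly empty. The restriction of $\Phi$ to it has rank less than $D$ at the points of $C_\delta$.

Cover $Z$ by finitely many closed coordinate balls $B_\alpha$, with branches $\Phi_\alpha$ of $\Phi$ which are analytic near $B_\alpha$. The compact sets $M_{\alpha,\delta}:=\Phi_\alpha(C_\delta\cap B_\alpha)$ form a bounded subanalytic family. By Sard's theorem they have dimension at most $D-1$. As $\delta\to0$, they accumulate only on $\Phi_\alpha(\Sigma\cap B_\alpha)$, which has dimension at most $D-2$ by Step 1.

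We use the fact that, in a bounded subanalytic family, the number of connected components is bounded \cite[Theorem 3.14]{BM}. Almost every affine subspace of codimension $D-1$ therefore meets $M_{\alpha,\delta}$ in a uniformly bounded number of points. Almost every such subspace also misses $\Phi_\alpha(\Sigma\cap B_\alpha)$, and so misses $M_{\alpha,\delta}$ for all small $\delta$. The Cauchy-Crofton formula and dominated convergence give
$$\mathcal H^{D-1}(M_{\alpha,\delta})\longrightarrow0 .$$

The fibres of $\Phi_\alpha$ on $B_\alpha\setminus\Sigma$ have a bounded number of components, so each of them meets a bounded number of leaves. Furthermore, $\Phi_\alpha$ induces local embeddings of $Q$ which distort the metric by a uniformly bounded factor. Hence
$$\mathcal H^{D-1}(\partial O_\delta)\leq C'\sum_\alpha\mathcal H^{D-1}(M_{\alpha,\delta})\longrightarrow0 .$$
By \eqref{eq:isop}, $Q$ has volume zero. This is the desired contradiction.
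\end{proof}

\begin{proof}[Proof of Claim (L2)]
Keep the same $\Sigma$. The set $y(Z')$ is closed in $\R_+^s$. By (L1), $y$ is a submersion outside $\Sigma'$. So $y(Z')$ has interior points, and its boundary lies in the locally finite union of the proper subspaces $A_Y$. Suppose $y(Z')\neq\R_+^s$. Sets of codimension two do not disconnect, so there is a boundary point near which this union is a single hyperplane and $y(Z')$ misses one side of it. A non-constant affine function of $y$ then has a local extremum on $Z'$. It is therefore constant on $Z'$, contrary to $r=s$.
\end{proof}

\begin{proof}[Proof of Claim (L3)]
Suppose that $h$ is not basic. Then the equations
$$\partial h\wedge dw_1\wedge\dots\wedge dw_s=\partial\bar h\wedge dw_1\wedge\dots\wedge dw_s=0$$
define an analytic subset $\Sigma\subsetneq Z$. Outside $\Sigma'$, the fibres of $w$ are smooth and $h$ is nowhere locally constant on them. So the maximum of $|h|$ on any fibre of $y$ is attained on $\Sigma'$.

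Consider the components $Y$ of $\Sigma'$ with $A_Y=\R^s$. They exist by (L2). The stabilizer of such a $Y$ is cocompact on $\R_+^s$, hence of finite index in $\Lambda$. So there are finitely many of them. Put $y_0:=1$. On $Y$, the function $h$ is affine in $y$ and is an eigenfunction of the stabilizer. Hence $h=c_Yy_i$ on $Y$, where $i\in\{0,\dots,s\}$ can be chosen independently of $Y$.

Let $c$ be a constant $c_Y$ of largest modulus. Then $|h|\leq|c|\,y_i$ on every fibre of $y$ which misses the other components of $\Sigma'$. These fibres fill a dense set, so the inequality holds everywhere. If $c=0$, then $h=0$. Otherwise $\Re(h/c)-y_i$ is pluriharmonic, non-positive and somewhere zero. It therefore vanishes, and $h=cy_i$. In both cases $h$ is basic, a contradiction.
\end{proof}

The three claims give (i) and (ii).
\end{proof}

\section{Rigidity among normal complex spaces}

We write $X_b$ for the fibre of a family over $b$, and $q$ for the coordinate on the unit disc $\Delta$.

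\begin{thm}\label{thm:main}
Let $\pi\colon\X\to B$ be a proper flat holomorphic map with connected normal fibres, where $B$ is a connected reduced complex space. Assume that one fibre is bimeromorphic to $X=X(K,U)$. Then there are a smooth family $\Y\to B$, locally pulled back from $\T$, and a holomorphic map $\Psi\colon\X\to\Y$ over $B$ which is a modification on every fibre. If one fibre of $\pi$ is isomorphic to $X$, then $\Psi$ is an isomorphism. If $X$ is of simple type, then $\Y\to B$ is a holomorphic fibre bundle with fibre $X$.
\end{thm}

\begin{proof}
Call $b\in B$ \emph{good} if $X_b$ is a modification of a linear model. By Lemma~\ref{lem:marking}, the modification can then be chosen to induce any prescribed isomorphism $\pi_1(X_b)\simeq\Gamma$.

The given fibre $X_b$ is good. Indeed, take a resolution of $X_b$ by a projective morphism, such that the resolution maps holomorphically to $X$. Its fibres are connected projective varieties, and $X$ contains no compact curve \cite{Ver}. So they are contracted in $X$, and the map descends to the normal space $X_b$.

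We shall prove:
\begin{itemize}
\item[\textbf{(R1)}] near a good point $b_0$, a given modification $X_{b_0}\to X_F$ extends uniquely to a holomorphic family of modifications $\Psi_b\colon X_b\to X_{F(b)}$, with $b\mapsto F(b)\in\T$ holomorphic;
\item[\textbf{(R2)}] if $B$ is a disc, the set of good points is closed.
\end{itemize}

Grant these claims. Any two points of $B$ are joined by a chain of holomorphic discs, so all points are good. Two of the local families given by (R1) differ by a locally constant automorphism of $\Gamma$. By Lemma~\ref{lem:marking} and uniqueness, they are related by an isomorphism compatible with the maps $\Psi$. It is unique because $\Psi$ is surjective, so the local families glue. If $X$ is of simple type, then $\T$ is finite and $\Y$ is locally a product.

Suppose that $\Psi_b$ is an isomorphism for one $b$, and pull back to a disc through $b$. Then $\X$ is normal and $\Y$ is smooth, so the exceptional locus of $\Psi$ has pure codimension one, by van der Waerden's purity theorem. It contains no fibre, and the fibres are irreducible. Each of its components would thus meet every fibre, including $X_b$. So it is empty. Hence all the $\Psi_b$ are isomorphisms, and so is $\Psi$, by flatness.

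\begin{proof}[Proof of Claim (R1)]
Shrink $B$ so that it is Stein and the universal covering of $X_{b_0}$ extends to a $\Gamma$-covering $\tilde\X\to\X$. Near $b_0$, the direct images of $L_\chi$ are computed, compatibly with base change, by a complex $\mathcal K^\bullet$ of free $\O_B$-modules of finite rank \cite[Chapter III, \S4]{BS}. We may assume that its differentials vanish at $b_0$. By Proposition~\ref{prop:coh}, $\mathcal K^k=0$ for $k\leq0$, and the composite
$$E_\chi\otimes\O_B\xrightarrow{\ o\ }R^1\pi_*L_\chi\subset\mathcal K^1$$
is surjective near $b_0$. Its kernel is a subbundle $F_\chi(b)$ extending $F_\chi$. For each holomorphic section $\lambda(b)$ of this subbundle, there is a unique holomorphic function on $\tilde\X$ which is a $\lambda(b)$-function on every fibre.

The conditions \eqref{eq:T} are open, so $F(b)\in\T$ near $b_0$. The functions just found define equivariant maps $\tilde X_b\to F(b)^*$. For $b=b_0$ we get the lift of the given modification. The inequalities $\Im w_i>0$ can be tested on a compact set meeting all orbits, so they persist near $b_0$. This defines $\Psi$.

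The map $\Psi_{b_0}$ is an isomorphism over a neighbourhood of some point. By properness and flatness, $\Psi$ is an isomorphism over a neighbourhood of that point in $\Y$. Since $X_b$ is irreducible, $\Psi_b$ is a modification for $b$ near $b_0$. Uniqueness follows from Proposition~\ref{prop:coh}.
\end{proof}

\begin{proof}[Proof of Claim (R2)]
Let $B=\Delta$, and let $q_j\neq0$ be good points converging to $0$. The space $\X$ is normal. Let $Z$ be the singular locus of $X_0$, and put $X_0^\circ:=X_0\setminus Z$. Shrinking $\Delta$, we may assume that:
\begin{itemize}
\item $\X$ retracts by deformation onto $X_0$;
\item over $\Delta^*$, the pair formed by $\X$ and the smooth locus of $\pi$ is topologically locally trivial;
\item there is a section of $\pi$ inside the smooth locus, which provides base points.
\end{itemize}
Pass to a subsequence of $(q_j)$ lying in a sector, and identify $\pi_1(X_q)$ with $\Gamma$ over this sector. Let $\varphi\in\operatorname{Aut}(\Gamma)$ be the monodromy. The loop around $0$ in the section is a meridian of the connected smooth divisor $X_0^\circ$. Therefore
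\begin{equation}\label{eq:coinv}
\pi_1(\X\setminus Z)=\Gamma\big/\big\langle\!\big\langle\,\varphi(g)g^{-1}:g\in\Gamma\,\big\rangle\!\big\rangle .
\end{equation}
A base change $q\mapsto q^k$ does not change $X_0$. So, by Lemma~\ref{lem:marking}, we may assume that $\varphi$ induces the identity of $U$. Pushing loops of $X_0^\circ$ into nearby fibres gives a homomorphism
$$\rho\colon\pi_1(X_0^\circ)\to\Gamma .$$
Its image is fixed pointwise by $\varphi$, because a loop can be pushed into all nearby fibres at once.

\smallskip
\emph{Step 1: every $\Gamma$-covering or $U$-covering of $\X\setminus Z$ extends to $\X$.}
Let $N$ be a small contractible Stein neighbourhood in $\X$ of a point of $Z$. Since $X_0$ is normal, $\O_{X_0}$ has depth at least $2$ along $Z$. So $\O_\X$ has depth at least $3$ along $Z$. This means that the local cohomology sheaves $\mathcal H^k_Z(\O_\X)$ vanish for $k\leq2$ \cite[Theorem 1.14]{ST}, and hence $H^1(N\setminus Z;\O)=0$. An invertible holomorphic function on $N\setminus Z$ extends to an invertible function on $N$, so it has a logarithm. The exponential sequence now gives $H^1(N\setminus Z;\Z)=0$; compare \cite{GS}. Every non-trivial subgroup of $\Gamma$ surjects onto $\Z$. So the covering is trivial over the connected set $N\setminus Z$, and it extends.

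By \eqref{eq:coinv}, we obtain a connected $U$-covering $\X^\ab\to\X$, and line bundles $L_\chi$ on $\X$. The covering is connected over the deformation retract $X_0$, and then over $X_0^\circ$, by normality. So the image of $\rho$ surjects onto $U$.

\smallskip
\emph{Step 2: pluriharmonic eigenfunctions on the limit.}
Each $X_{q_j}^\ab$ has an equivariant pluriharmonic map to $\R_+^s$. Scale its coordinates so that they equal $1$ on a lift of the section. By Harnack's inequality, a subsequence converges to an equivariant pluriharmonic map $y\colon(X_0^\circ)^\ab\to\R_+^s$.

On a normal space, a plurisubharmonic function defined outside an analytic set of codimension at least two is locally bounded above \cite{GR}. So a pluriharmonic function on $(X_0^\circ)^\ab$ is locally bounded on $X_0^\ab$, and it extends pluriharmonically to the $U$-covering of a resolution of $X_0$. The extensions of the $y_i$ are positive, by the minimum principle. Theorem~\ref{thm:liouville} yields:
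\begin{equation}\label{eq:eigen}
\parbox{0.8\textwidth}{the pluriharmonic $\chi$-eigenfunctions on $(X_0^\circ)^\ab$ are the multiples of $y_i$ if $\chi=\chi_i$, and they are zero if $\chi$ is not real.}
\end{equation}

\smallskip
\emph{Step 3: the periods of the limit define a point of $\T$.}
Let $\Omega^{[k]}$ be the reflexive hull of $\Omega^k_{\X/\Delta}$. Its sections are the relative forms on the smooth locus of $\pi$. The sheaf
$$\mathcal F_\chi:=\ker\big(d\colon\pi_*(\Omega^{[1]}\otimes L_\chi)\to\pi_*(\Omega^{[2]}\otimes L_\chi)\big)$$
is coherent and torsion-free, hence locally free. Reflexivity and base change hold on all fibres outside a discrete set. So, after shrinking, the fibre $\mathcal F_\chi(q)$ for $q\neq0$ is the space of closed holomorphic $L_\chi$-valued $1$-forms on the smooth locus of $X_q$. Proposition~\ref{prop:coh}, applied at $q_j$, and \eqref{eq:T} give
\begin{equation}\label{eq:rank}
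\operatorname{rk}\mathcal F_\chi+\operatorname{rk}\mathcal F_{\bar\chi}=
\begin{cases}d+1&\text{if $\chi$ is real,}\\ d&\text{otherwise.}\end{cases}
\end{equation}

A section of $\mathcal F_\chi$ which vanishes on $X_0^\circ$ is divisible by $q$. So $\mathcal F_\chi(0)$ is a space of closed holomorphic $L_\chi$-valued forms on $X_0^\circ$. The period cocycle of such a form is a limit of cocycles pulled back by $\rho$ from the fibres $X_{q_j}$. These pull-backs lie in a fixed finite-dimensional space, so the class of the form belongs to $\rho^*E_\chi$. Taking cohomology classes thus defines a linear map
$$P_\chi\colon\mathcal F_\chi(0)\oplus\overline{\mathcal F_{\bar\chi}(0)}\longrightarrow\rho^*E_\chi\subset H^1(X_0^\circ;\C_\chi).$$
An element of its kernel is the differential of a pluriharmonic $\chi$-eigenfunction. Compare \eqref{eq:eigen} and \eqref{eq:rank} with $\dim\rho^*E_\chi\leq d$. We find that:
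\begin{itemize}
\item $\rho^*$ is injective on $E_\chi$, and $P_\chi$ is surjective;
\item $\ker P_\chi=0$ if $\chi$ is not real, and $\ker P_{\chi_i}=\C\,dy_i$.
\end{itemize}
Since $dy_i$ is not of type $(1,0)$, the map $P_\chi$ identifies $\mathcal F_\chi(0)$ with a subspace $F_\chi\subset E_\chi$. The form $2\sqrt{-1}\,\partial y_i$ lies in $\mathcal F_{\chi_i}(0)$. Its imaginary part is $dy_i$, so its class $\ell_i$ is real and non-zero. Thus \eqref{eq:T} holds, and we have a point $F\in\T$. The holomorphic $\ell_i$-function over $X_0^\circ$ has imaginary part $y_i>0$.

\smallskip
\emph{Step 4: the monodromy is trivial.}
The intersection of the image of $\rho$ with $\O_K$ is $U$-invariant. If it had infinite index in $\O_K$, a non-zero $\lambda$ in some $E_\chi$ would vanish on it. Then $\rho^*\lambda$ would come from $H^1(U;\C_\chi)=0$, contrary to Step 3. So $\varphi$ fixes a subgroup of finite index in $\O_K$, hence all of $\O_K$. It also fixes a lift of each element of $U$. Therefore $\varphi$ is the identity. By \eqref{eq:coinv} and Step 1, we have a connected $\Gamma$-covering $\tilde\X\to\X$. It is connected over the smooth locus of every fibre.

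\smallskip
\emph{Step 5: integration.}
Take a section of $\mathcal F_\chi$, and integrate it along the smooth loci of the fibres of $\tilde\X$, starting from the base points. Its periods over $\Delta^*$ are holomorphic in $q$. They vanish at good points, which form an open set by (R1), so they vanish identically. By continuity they also vanish at $q=0$. The primitive is thus single-valued, and it extends to $\tilde\X$ by normality. After adding a holomorphic function of $q$, it is a $\lambda(q)$-function on each fibre, with $\lambda(q)\in E_\chi$ holomorphic.

Near $0$, we obtain a holomorphic map $q\mapsto F(q)\in\T$ with $F(0)=F$, and equivariant maps $\tilde X_q\to F(q)^*$. For $q=0$ the image lies in $\Omega_F$, by Steps 2 and 3. As in (R1), we get a proper holomorphic map $\Psi\colon\X\to\Y$ near $0$. At good points it is the modification onto the linear model, by Proposition~\ref{prop:coh}. So $\Psi$ is surjective of degree one, and it has connected fibres by Zariski's main theorem. Since $X_0$ is irreducible and has the same dimension as $X_F$, the map $X_0\to X_F$ is a modification. Hence $0$ is good.
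\end{proof}

This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:rigid}
An Oeljeklaus-Toma manifold $X$ is rigid if and only if it is of simple type. In that case, every proper flat family of connected normal spaces over a connected reduced base which has $X$ as a fibre is locally trivial.
\end{cor}

\begin{proof}
If $d=1$, apply Theorem~\ref{thm:main}. If $d>1$, the dimension of $\T$ at $X$ is
$$\sum_\chi\dim F_\chi\,(d-\dim F_\chi)\ \geq\ \frac{s(d^2-1)}4\ >\ 0 .$$
By Proposition~\ref{prop:coh}, the subspace $F$ is determined by the manifold $X_F$ and the identification $\pi_1(X_F)\simeq\Gamma$. Since $\operatorname{Aut}(\Gamma)$ is countable, only countably many $X_F$ are isomorphic to $X$.
\end{proof}

\section{Degenerations of Oeljeklaus-Toma manifolds}

A \emph{semistable degeneration} of $X$ is a proper holomorphic map $\pi\colon\X\to\Delta$ from a connected manifold, which is smooth over $\Delta^*$ with fibres isomorphic to $X$, and such that $X_0$ is a reduced divisor with normal crossings.

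\begin{thm}\label{thm:toroidal}
Every Oeljeklaus-Toma manifold $X$ has a semistable degeneration, equal to $X\times\Delta^*$ over $\Delta^*$, such that the components of $X_0$ are smooth with abelian fundamental groups and the dual complex of $X_0$ is an $s$-torus. In particular, no component of $X_0$ is bimeromorphic to $X$.
\end{thm}

\begin{proof}
Put $\ell:=(\sigma_1,\dots,\sigma_s)\colon V\to\R^s$. The subgroup $\ell(\O_K)$ is dense. Indeed, a non-zero linear form on $V$ which is integral on $\O_K$ is of the form $\operatorname{Tr}(c\,\cdot)$ with $c\in K^*$, so it does not factor through $\ell$.

The compact affine manifold $\R_+^s/U$ has a triangulation by small affine simplices. Move its vertices slightly into $\ell(\O_K)$. Lifting the vertices to $\O_K$ gives a $U$-invariant simplicial complex $\mathcal S\subset V$, which $\ell$ maps homeomorphically onto $\R_+^s$. By the Knudsen-Mumford-Waterman theorem \cite[Chapter III]{KKMS}, some integral dilation of a finite complex of lattice simplices has a unimodular subdivision. Apply this to $\mathcal S/U$. We may then assume that, for each simplex $\sigma=[a_0,\dots,a_k]$ of $\mathcal S$, the vectors $(a_j,1)$ are part of a basis of $\O_K\oplus\Z$.

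Consider the commutative complex Lie groups
$$G:=\C^{s+t}/\O_K,\qquad \hat G:=G\times\C/\Z,$$
with coordinates $(w,z,\tau)$, and put $q:=e^{2\pi\sqrt{-1}\,\tau}$. The map
$$\ord:=(\Im w,\Im\tau)\colon\hat G\to\R^{s+1}$$
is the quotient by the maximal compact subgroup. For a simplex $\sigma$ as above, define a homomorphism
$$T_\sigma:=(\C/\Z)^{k+1}\to\hat G,\qquad \zeta\mapsto\sum_j\zeta_j\,(a_j,1).$$
Its composite with $\ord$ is $\sum_j(\Im\zeta_j)\,v_j$, where the vectors $v_j:=(\ell(a_j),1)$ are linearly independent. It is therefore proper, and it is injective by unimodularity. Let $T_\sigma\simeq(\C^*)^{k+1}$ act on $\C^{k+1}$ in the standard way, and put
$$\hat G_\sigma:=\hat G\times_{T_\sigma}\C^{k+1}.$$
This is a complex manifold containing $\hat G$. The function $q$ extends to it, and is locally a unit times the product of the coordinates of $\C^{k+1}$.

A face of $\sigma$ gives an open subset of $\hat G_\sigma$. Glue along these open subsets to get a space $\hat G_{\mathcal S}$. The map $\ord$ extends to proper maps
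$$\hat G_\sigma\longrightarrow N_\sigma:=\R^{s+1}\times_{\R^{k+1}}(\R\cup\{+\infty\})^{k+1}.$$
The $N_\sigma$ are the charts of the manifold with corners associated with the fan of cones over $\ell(\mathcal S)\times\{1\}$, as in \cite[\S1.3]{Oda}. This space is Hausdorff, because two cones of a fan are separated by a linear form which vanishes on them exactly along their common face; rationality plays no role here. The preimage of $N_\sigma$ is $\hat G_\sigma$. Hence $\hat G_{\mathcal S}$ is a Hausdorff complex manifold, on which $U$ acts.

Let $\mathcal W\subset\hat G_{\mathcal S}$ be the union of $X^\ab\times\Delta^*$ and the divisor $\{q=0\}$. Near a point of this divisor, $\ord$ is the sum of a bounded term and a combination, with large positive coefficients, of the $v_j$ of one simplex. So $\Im w/\Im\tau$ stays in a compact subset of $\R_+^s$. It follows that $\mathcal W$ is open, and that $U$ acts properly on it. The action is free, since $U$ is torsion-free. Put $\X:=\mathcal W/U$. Over $\Delta^*$, it equals $X\times\Delta^*$.

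Every point of $X^\ab\times\Delta^*$ is $U$-equivalent to a point whose image under $\ord$ lies in one of finitely many cones of the fan. For $c>0$, the part $\{\Im\tau\geq c\}$ of such a cone has compact closure in the corresponding $N_\sigma$, and the preimage of this closure lies in $\mathcal W$. Hence $q\colon\X\to\Delta$ is proper.

The central fibre is reduced with normal crossings, and its dual complex is $\mathcal S/U\simeq\R_+^s/U$. Its components are smooth, because the simplices are small. The component attached to a vertex $a$ contains $\hat G/T_a\simeq G$ as the complement of a divisor. So its fundamental group is a quotient of $\O_K$, whereas $\Gamma$ is not abelian.
\end{proof}

\begin{rmk}
The limit can also be irreducible. Take $K=\Q(\varepsilon)$ with $\varepsilon^3=\varepsilon+1$, and $U=\langle\varepsilon\rangle$. Since $\varepsilon-1$ is a unit, the construction applies to the complex with edges $[\varepsilon^j,\varepsilon^{j+1}]$, $j\in\Z$. It has a single orbit of vertices. So this Inoue-Bombieri surface degenerates to an irreducible surface which crosses itself along an elliptic curve. Thus ``normal'' cannot be replaced by ``reduced and irreducible'' in Theorem~\ref{thm:main}.
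\end{rmk}

\begin{thm}\label{thm:dichotomy}
Let $\pi\colon\X\to\Delta$ be a semistable degeneration of an Oeljeklaus-Toma manifold $X$ of simple type. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\X$ is a modification of $X\times\Delta$ over $\Delta$, and $\pi_1(X_0)=\Gamma$;
\item[(b)] $\pi_1(X_0)=(\O_K/N)\rtimes U$ for a $U$-invariant subgroup $N\subset\O_K$ of finite index.
\end{itemize}
\end{thm}

\begin{proof}
There is a collapsing map $X_q\to X_0$ whose fibres are real tori \cite{Cle}. It shows that $\Gamma\to\pi_1(X_0)=\pi_1(\X)$ is surjective, and that the kernel $N$ is normally generated by the vanishing loops. These are the cores of the annuli $\{\zeta_1\zeta_2=q\}$ at the double points of $X_0$.

Let $(a,u)\in\Gamma$ be the class of such a loop. The universal covering of the annulus maps equivariantly to $\mathbb H^s$. By the Schwarz lemma, each $|\log\sigma_i(u)|$ is at most the hyperbolic length of the core. This length tends to $0$ with $q$. Since $U$ is discrete in $\R_+^s$, we get $u=1$. So $N$ is a $U$-invariant subgroup of $\O_K$. As $K=\Q(U)$, it either has finite index or is zero. The first case is (b).

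Assume $N=0$, so that $\X$ has a $\Gamma$-covering $\tilde\X$. By (R1) and the finiteness of $\T$, over $\Delta^*$ we have an equivariant isomorphism $(w,z,q)$ onto $\Omega_F\times\Delta^*$, with $F$ constant and $X_F\simeq X$. The functions $w_i$ take values in $\mathbb H$. So they extend to $\tilde\X$, still with values in $\mathbb H$. Thus $y=\Im w$ is an equivariant pluriharmonic map $\X^\ab\to\R_+^s$.

Consider one of the coordinates $z_k$. It is a $\lambda$-function for some $\lambda\in F_\chi$. The section $o(\lambda)$ of the coherent sheaf $R^1\pi_*L_\chi$ vanishes on $\Delta^*$. So it is killed by some power $q^e$, and we take $e\geq0$ minimal. There is then a holomorphic function $f$ on $\tilde\X$ which is a $q^e\lambda$-function on each fibre.

Suppose $e>0$. Then $f$ restricts to a holomorphic $\chi$-eigenfunction on $X_0^\ab$. By Theorem~\ref{thm:liouville}, it is constant on each irreducible component. Since $X_0^\ab$ is connected and $\chi\neq1$, it is zero. As $X_0$ is reduced, $f/q$ is holomorphic, contrary to the minimality of $e$.

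So $e=0$, and $f=z_k$ over $\Delta^*$ by Proposition~\ref{prop:coh}. The trivialization over $\Delta^*$ therefore extends to a proper holomorphic map $\X\to X\times\Delta$. This is (a).
\end{proof}

\end{document}
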